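\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\sinc}{sinc}

\title[The joint second moment and weighted pair correlation]{The joint second moment of zeta and its logarithmic derivative, and a weighted pair correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari conjectured an asymptotic formula for the mean square of $\frac{\zeta'}{\zeta}(\frac12+\frac{a}{\log T}+it)$ against the weight $|\zeta(\frac12+it)|^2$. Under the Riemann Hypothesis, we show that his formula is correct to within $2\%$ in the whole range $0<a=o(\log T)$. The gap between our upper and lower bounds is $O(a^3)$ for small $a$ and exponentially small for large $a$. We also prove that the asymptotic formula is equivalent to a pair correlation law in which two zeros are weighted by $|\zeta|^2$ at their midpoint.
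\end{abstract}

\maketitle

\section{Introduction}

Assume the Riemann Hypothesis (RH), and let $\frac12+i\gamma$ and $\frac12+i\gamma'$ run over the nontrivial zeros of $\zeta$, with multiplicity. Montgomery \cite{Mon} conjectured that the normalized differences $\gamma-\gamma'$ have density $1-\sinc^2(\pi x)$, where $\sinc x=\frac{\sin x}{x}$. Goldston, Gonek and Montgomery \cite{GGM} showed that this holds if and only if, for every fixed $a>0$,
$$\int_T^{2T}\Big|\frac{\zeta'}{\zeta}\Big(\frac12+\frac a{\log T}+it\Big)\Big|^2dt\sim\frac{1-e^{-2a}}{4a^2}\,T(\log T)^2 .$$
They also bounded this integral on RH alone. Carneiro, Chandee, Chirre and Milinovich \cite{CCCM} sharpened those bounds by means of band-limited majorants and minorants of the Poisson kernel.

To study the zeros near large values of zeta, Fazzari \cite{Faz} introduced
$$I(a;T):=\int_T^{2T}\Big|\frac{\zeta'}{\zeta}\Big(\frac12+\frac a{\log T}+it\Big)\Big|^2|\zeta(\tfrac12+it)|^2\,dt .$$
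From the ratios conjecture he derived the prediction
\begin{equation}\label{conj}
I(a;T)\sim f(a)\,T(\log T)^3,\qquad f(a):=\frac{5a-8+12e^{-a}-(a+4)e^{-2a}}{4a^3}.
\end{equation}
On RH, and for $(\log T)^{-1/4+\varepsilon}\ll a\ll1$, he proved that $I(a;T)/(T(\log T)^3)$ lies asymptotically between
$$f_1(a)=\frac{-a^3+5a^2-10a+10-10e^{-a}}{2a^3}\quad\text{and}\quad f_2(a)=\frac{e^a-(2a^2+2a+1)e^{-a}}{4a^3}.$$
To our knowledge these bounds have not been improved. As $a\to0$ one has $f-f_1\asymp a^2$ and $f_2-f\asymp a$. For large $a$, the function $f_1$ is negative and $f_2$ grows exponentially. Our main result is the following.

\begin{thm}\label{main}
Assume RH and fix $1\le\beta<\frac{11}{10}$. Let $Q(a):=a^2+5a+25$ and
$$\Delta_\pm(a):=\frac{a^4}{Q(a)\big(Q(a)e^{\beta a}\mp Q(-a)\big)} .$$
Uniformly for $0<a\le\frac18\log T$, with $\mathcal E:=((1+a)\log T)^{-1}$, we have
$$-\min\Big\{\Delta_-(a),\frac{a^5}{2240}\Big\}+O(\mathcal E)\le\frac{I(a;T)}{T(\log T)^3}-f(a)\le\Delta_+(a)+O(\mathcal E).$$
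In particular, if $0<a=o(\log T)$ and $T$ is large, then
$$0.98\,f(a)\le\frac{I(a;T)}{T(\log T)^3}\le1.02\,f(a).$$
\end{thm}

For $a\le1$ this gives
$$\frac{I(a;T)}{T(\log T)^3}=\frac13-\frac{5a}{24}+\frac{3a^2}{40}+O\Big(a^3+\frac1{\log T}\Big),$$
and the lower bound agrees with the first five Taylor coefficients of $f$. For $a\ge1$ it gives
$$\frac{I(a;T)}{T(\log T)^3}=\frac{5a-8+12e^{-a}}{4a^3}+O\Big(e^{-\beta a}+\frac1{a\log T}\Big).$$
Since $\beta>1$ is allowed, this confirms every term of $f$ except the last. The table compares the two pairs of bounds in the limit $\beta\to\frac{11}{10}$.
$$\begin{array}{c|rcccc}
a&f_1&f-\Delta_-&f&f+\Delta_+&f_2\\\hline
1&0.1606&0.1842&0.1845&0.1849&0.2197\\
2&0.0404&0.1087&0.1098&0.1110&0.1759\\
4&-0.1108&0.0469&0.0477&0.0486&0.2103\\
8&-0.2559&0.0156&0.0156&0.0157&1.4555
\end{array}$$

The proof rests on the fact that $I(a;T)$ is governed by one positive measure on the line, which does not depend on $a$. With $\delta_x$ the unit mass at $x$, this measure is
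$$\omega_T:=\frac{\pi}{T(\log T)^2}\sum_{T\le\frac{\gamma+\gamma'}2\le2T}\Big|\zeta\Big(\frac12+i\frac{\gamma+\gamma'}2\Big)\Big|^2\,\delta_{\frac12(\gamma-\gamma')\log T}.$$
We also put
\begin{align*}
g(a)&:=-\frac12+\frac12\int_0^1(1-u)(3+u)e^{-au}\,du,\\
W(x)&:=(1-\sinc x)\big(1+\sinc x-2\sinc^2\tfrac x2\big).
\end{align*}
The function $W$ is the sine-kernel determinant $\det(\sinc(x_i-x_j))$ at the three points $0,\pm\frac x2$.

\begin{thm}\label{equiv}
Assume RH. Uniformly for $0<a\le\frac18\log T$,
\begin{equation}\label{formula}
\frac{I(a;T)}{T(\log T)^3}=g(a)+\int_{\mathbb R}\frac{a}{a^2+x^2}\,d\omega_T(x)+O\Big(\frac1{\log T}\Big).
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{conj} holds for every fixed $a>0$;
\item[(ii)] \eqref{conj} holds for every fixed $a$ in some nonempty open interval;
\item[(iii)] $\omega_T([x_1,x_2])\to\frac1{2\pi}\int_{x_1}^{x_2}W(x)\,dx$ for all fixed $x_1<x_2$.
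\end{itemize}
\end{thm}

We do not prove \eqref{conj} for any fixed $a>0$. By Theorem \ref{equiv}, a proof on any interval of values of $a$ would show that the normalized differences of zeros are dense in $\mathbb R$. In particular, it would give arbitrarily small normalized gaps. Even replacing $\Delta_+(a)$ by $o(a^3)$ as $a\to0$ would prove a weighted form of the conjecture that almost all zeros are simple (see Section \ref{secPC}).

The one-level density weighted by $|\zeta|^2$ was computed by Bettin and Fazzari \cite{BF}. Correlations of zeros with a single twist $q^{i(\gamma+\gamma')/2}$, and their higher analogues, were studied by Fazzari and Gerspach \cite{FG1,FG2}.

The paper is organized as follows. In Section \ref{secTw} we evaluate a second moment of zeta twisted by two primes. In Section \ref{secZ} we use it to integrate band-limited functions against a smoothed form of $\omega_T$. We also integrate $x^{-2}$ and $x^{-4}$, which is possible because the weight vanishes at both zeros. Theorem \ref{main} follows in Section \ref{secB}, from majorants and minorants of the Poisson kernel that have a pole at the origin. Theorem \ref{equiv} is proved in Section \ref{secPC}.

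\section{Twisted second moment}\label{secTw}

We write $L=\log T$, $e(x)=e^{2\pi ix}$ and $\widehat G(\xi)=\int G(t)e^{-it\xi}dt$, and $d(n)$ is the divisor function. Implied constants may depend on $\beta$. Let $J\subset[\frac T2,3T]$ be an interval of length $\mu T$; all estimates are uniform in $J$. With $T_0=T/L^2$, put
$$w(z):=\frac{z^2+\frac14}{T_0\sqrt\pi}\int_Je^{-(z-U)^2/T_0^2}\frac{dU}{U^2},\qquad V(z):=w(z)\,\zeta(\tfrac12+iz)\,\zeta(\tfrac12-iz).$$
On $\mathbb R$, the weight $w$ is nonnegative, has total variation $O(1)$, and satisfies $w^{(j)}\ll_jT_0^{-j}$ and $\int w=\mu T+O(T/L^4)$.

The function $V$ is entire. By the convexity bound it is $O(T^{1/2+\varepsilon})$ for $|\Ip z|\le\frac12$ and $O(T^{1+\varepsilon})$ for $|\Ip z|\le1$. In a fixed horizontal strip, $w$ and $V$ are $O_A((T+|z|)^{-A})$ for every $A$, unless $\Rp z$ is within $T/L$ of $J$. We let $w_0$ be $w$ times a fixed smooth function of $t/T$ that equals $1$ on $[\frac13,4]$ and is supported in $[\frac14,5]$.

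A direct computation gives
$$f(a)=\int_0^2\kappa(u)e^{-au}du,\qquad\kappa(u):=\begin{cases}\frac54u-u^2,&0\le u\le1,\\ \frac12(2-u)(\frac32-u),&1\le u\le2.\end{cases}$$
The aim of this section is the following result, which does not need RH.

\begin{prop}\label{twisted}
For $X=T^u$ with $0\le u\le\beta$, we have
$$S(X):=\sum_{hk\le X}\frac{\Lambda(h)\Lambda(k)}{\sqrt{hk}}\,\widehat V\Big(\log\frac hk\Big)=\mu TL^3\int_0^u\kappa(v)\,dv+O(TL\log2X).$$
\end{prop}

When both $h$ and $k$ are large we use Kloosterman fractions, following \cite{BCH,Con,PR}. When one of them is small we use the large sieve, as in \cite{CGG,BH}. We start with a smooth form of a lemma of Gonek \cite{Gon}.

\begin{lemma}\label{gonek}
For $y\ge1$,
$$\widehat V(\log y)=2\pi\sqrt y\sum_nd(n)e(-ny)w_0(2\pi ny)+O(T^{1/4}y^{-1/2}).$$
For $y>T^2$ we have $\widehat V(\log y)\ll y^{-3/2}$.
\end{lemma}

\proof
We apply $\zeta(1-s)=\chi(1-s)\zeta(s)$, move to $\Rp s=2$ and expand $\zeta(s)^2$. This gives $\widehat V(\log y)=2\pi\sqrt y\sum_nd(n)\mathcal J(ny)$, where for any $c\ge\frac12$
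$$\mathcal J(v)=\frac1{2\pi i}\int_{(c)}w\big(-i(s-\tfrac12)\big)\chi(1-s)v^{-s}ds\ll_cT^{1/2}(T/v)^c .$$
Taking $c=100$, the terms with $ny>T^{11/10}$ contribute $O(y^{-3/2})$.

For the other terms we take $c=\frac12$ and insert $\chi(1-s)=2\int_0^\infty\cos(2\pi x)x^{s-1}dx$, whose partial integrals are $O(1+|s|)$. We get
$$\mathcal J(v)=\frac1\pi\int_{\mathbb R}\cos(2\pi ve^\lambda)e^{\lambda/2}\,\widehat w(-\lambda)\,d\lambda .$$
Since $\widehat w(\lambda)\ll Te^{-T_0^2\lambda^2/5}$, replacing $\cos(2\pi ve^\lambda)e^{\lambda/2}$ by $\cos(2\pi v(1+\lambda))$ costs $\ll T(T_0^{-2}+vT_0^{-3})\ll L^6T^{-9/10}$. The new integral equals $e(-v)w(2\pi v)+e(v)w(-2\pi v)$. Summing over $n\le T^{11/10}/y$ proves the lemma.
\endproof

Let $F(y):=2\pi y\sum_nd(n)w_0(2\pi ny)$. This vanishes for $y>T$. Dirichlet's divisor estimate and Lemma \ref{gonek} give
\begin{equation}\label{F}
F(y)=\mu T\log\frac Ty+O(T)\quad(1\le y\le T),\qquad\sqrt n\,\widehat V(\log n)=F(n)+O(T^{1/4})\quad(n\in\mathbb N).
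\end{equation}

\begin{lemma}\label{kloost}
Let $\eta>0$ be small in terms of $\beta$. Let $z\le Z\le T^\beta$, $N=ZT^{\eta-1}$ and $|c_n|\le1$. Then
$$\sum_{\substack{T^{1/2-\eta}<k<h\\ hk\le z,\ (h,k)=1}}\Lambda(h)\Lambda(k)\sum_{n\le N}c_n\,e\Big(\pm\frac{n\overline h}k\Big)\ll ZT^{-\eta}.$$
\end{lemma}

\proof
We may assume $1\le N\le T^{1/10}$ and restrict to dyadic ranges $h\sim H$, $k\sim K$. Then $HK\le Z$, $K\ll T^{\beta/2}$ and $T^{1/2-\eta}\ll H\ll T^{\beta-1/2+\eta}$. Vaughan's identity, with both parameters $T^{1/9}$, splits $\Lambda(h)$ into $O(L^2)$ convolutions over $h=mb$, with $m\sim M$, $b\sim B$ and coefficients $O(T^\varepsilon)$. Each is of one of two types.

\emph{Type I}: $M\le T^{1/9}$, and the coefficient of $b$ is $1$ or $\log b$. The variable $b$ runs over an interval. By completion and Weil's bound, the sum over $b$ is $\ll T^\varepsilon(k^{1/2}+B/k)(n,k)$. The total is
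$$\ll T^\varepsilon N(MK^{3/2}+H)\ll ZT^{\frac19+\frac{33}{40}-1+\eta+\varepsilon},$$
which is acceptable.

\emph{Type II}: $T^{1/9}\ll M\le B$. We remove the conditions on $mb$ by Perron's formula. We then apply the following bound of Deshouillers and Iwaniec (\cite[Lemma 1]{DI}; see also \cite[Lemma 2.1]{PR}), valid for $|c(m,n)|\le1$ and $B,K,M,N\ge1$:
\begin{multline*}
\sum_{\substack{k\le K,\ b\le B\\(b,k)=1}}\Big|\sum_{n\le N}\sum_{\substack{m\le M\\(m,k)=1}}c(m,n)e\Big(\frac{n\overline{mb}}k\Big)\Big|\ll(BKMN)^{\frac12+\varepsilon}\\
\times\Big\{(BK)^{\frac12}+(M+N)^{\frac14}\big[BK(M+N)(K+M^2)+NM^2B^2\big]^{\frac14}\Big\}.
\end{multline*}
Here $N\ll M\ll H^{1/2}$, and so $MK\ll Z^{3/4}$. If $\Sigma$ denotes our sum, it follows that
\begin{align*}
T^{-\varepsilon}|\Sigma/Z|^4&\ll N^2M^{-2}+T^{2\eta-2}M(ZK+ZM^2+NH^2)\\
&\ll T^{-1/45}+T^{6\eta-2}\big(T^{7\beta/4}+T^{5\beta/2-3/4}+T^{7\beta/2-9/4}\big).
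\end{align*}
The three exponents in the bracket are less than $2$ because $\beta<\frac{11}{10}$. The lemma follows for small $\eta$.
\endproof

\proof[Proof of Proposition \ref{twisted}]
By \eqref{F}, the terms $h=k$ give $\frac18\mu TL\log^2X+O(TL\log2X)$. Distinct powers of the same prime give $O(TL)$. The rest of $S(X)$ is twice the real part of the sum over coprime $k<h$. We shall show that in this sum $\sqrt{hk}\,\widehat V(\log\frac hk)$ may be replaced by
\begin{equation}\label{model}
\mu T\Big(2\log^+\frac Th-\log^+\frac{Tk}h\Big),
\end{equation}
with total error $O(TL\log2X)$. This suffices. Indeed, coprimality can then be dropped at a cost $O(TL)$, and Mertens' estimate turns these terms into
$$\mu TL^3\int_0^u\big(v(1-v)+\tfrac32(v-1)_+^2\big)dv+O(TL\log2X).$$
Adding the terms $h=k$ adds $v/4$ to the integrand, which gives $\kappa(v)$.

Call a pair \emph{unbalanced} if $k\le T^{1/2-\eta}$ and $h>T^{1/2}$.

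\emph{Pairs that are not unbalanced.} Here $h\le T$, so \eqref{model} equals $\mu T\log\frac T{hk}$. Lemma \ref{gonek} and Voronoi's formula \cite[\S4.5]{IK} give
$$\sqrt{hk}\,\widehat V\Big(\log\frac hk\Big)=\mu T\log\frac T{hk}+O(T)+T\sum_\pm\sum_nd(n)e\Big(\pm\frac{n\overline h}k\Big)\Phi_\pm\Big(\frac{nT}{hk}\Big),$$
where $\Phi_+(y)=-2\pi\int w_0(Tx)Y_0(\sqrt{8\pi xy})dx$ and $\Phi_-(y)=4\int w_0(Tx)K_0(\sqrt{8\pi xy})dx$. For $y\ge1/T$, both $\Phi_\pm(y)$ and $y\Phi_\pm'(y)$ are $\ll L^{O(1)}$. For $y\ge T^\eta$, repeated integration by parts gives $\Phi_\pm(y)\ll_A(Ty)^{-A}$.

If $k\le T^{1/2-\eta}$, then $hk\le T^{1-\eta}$ and the sum over $n$ is negligible. Otherwise we restrict $hk$ to $(Z/2,Z]$, truncate at $n\le ZT^{\eta-1}$, and remove the smooth factor by partial summation in $hk$. By Lemma \ref{kloost}, these sums contribute $O(T^{1-\eta/2})$ to $S(X)$.

\emph{Unbalanced pairs.} These occur only if $X>T^{1/2}$, so an error $O(TL^2)$ is allowed. For a prime power $k$ coprime to $h$,
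\begin{equation}\label{chars}
e\Big(-\frac{nh}k\Big)=\frac{c_k(n)}{\phi(k)}+\sum_{\substack{ql=k\\q>1,\ l\mid n}}\frac1{\phi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\tau(\overline\chi)\chi\Big(-\frac{hn}l\Big).
\end{equation}
Here $c_k$ is the Ramanujan sum, $\tau$ is the Gauss sum, and the star restricts to primitive characters. We insert \eqref{chars} in Lemma \ref{gonek}.

For $k=p$ prime we have $c_p(n)=p\mathbf 1_{p\mid n}-1$ and $d(pn)=2d(n)-d(n/p)$, where $d$ vanishes at non-integers. So the first term of \eqref{chars} contributes to $\sqrt{hk}\,\widehat V(\log\frac hk)$ the amount
$$\frac p{p-1}\Big(2F(h)-F\Big(\frac hp\Big)-\frac{F(ph)}p\Big).$$
By \eqref{F}, this is \eqref{model} up to $O(T+TL/p)$. For a higher prime power $k$, both this contribution and \eqref{model} are $O(d(k)TL)$. These errors add up to $O(TL^2)$ in $S(X)$.

In the other terms of \eqref{chars} we replace $n$ by $ln$, and note that $d(ln)\chi(n)=d(l)d(n)\chi(n)$. The sum of $d(l)/l$ over the powers of a prime is bounded. We split into dyadic ranges $q\sim R$, $n\sim N$, $h\sim H$, and remove $w_0$ by Mellin inversion. The resulting factor $h^{iv}$ is removed by partial summation. All this costs a factor $L^{O(1)}$. It therefore suffices to prove, for every $A$ and uniformly in real $v$, that
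$$\Sigma:=R^{-3/2}\sum_{\substack{q\sim R\\q>1}}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{n\sim N}d(n)\chi(n)n^{iv}\Big|\max_{y\le2H}\Big|\sum_{h\le y}\Lambda(h)\chi(h)\Big|\ll_A\frac T{L^A}.$$
The ranges satisfy $NH\asymp TR$, $HR\ll T^\beta$, $R\ll T^{1/2-\eta}$ and $H\gg T^{1/2}$. In particular $N\ll T^{1-\eta}$.

If $R$ is at most a fixed power of $L$, the bound follows from the Siegel--Walfisz theorem. For larger $R$ and $H\le T^{1-\eta}$, Cauchy's inequality and the large sieve give
\begin{align*}
\Sigma&\ll L^{O(1)}R^{-3/2}\big(NH(N+R^2)(H+R^2)\big)^{1/2}\\
&\ll L^{O(1)}\big(TR^{-1/2}+T^{1/2}(N^{1/2}+H^{1/2}+R)\big).
\end{align*}
If $H>T^{1-\eta}$, then $R\ll T^{1/10+\eta}$, and we estimate the sum over $n$ trivially. By Vaughan's mean value theorem \cite[Ch.~28]{Dav}, the sum of the maxima over $q$ and $\chi$ is $\ll L^4(H+H^{5/6}R+H^{1/2}R^2)$. Hence
$$\Sigma\ll L^{O(1)}T\big(R^{-1/2}+R^{1/2}H^{-1/6}+R^{3/2}H^{-1/2}\big).$$
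Both bounds are acceptable.
\endproof

\section{Sums over pairs of zeros}\label{secZ}

From now on we assume RH. Define
\begin{gather*}
I_w(a):=\frac1{TL^3}\int_{\mathbb R}V(t)\Big|\frac{\zeta'}\zeta\Big(\frac12+\frac aL+it\Big)\Big|^2dt,\\
\omega:=\frac\pi{TL^2}\sum_{\gamma,\gamma'}V\Big(\frac{\gamma+\gamma'}2\Big)\delta_{L(\gamma-\gamma')/2}.
\end{gather*}
The measure $\omega$ is positive and has no mass at $0$.

By a \emph{test function} we mean a real, even, continuous function $r$ with $r(x)\ll_r(1+x^2)^{-1}$. Put $\tilde r=\widehat r/\pi$ and
\begin{gather*}
\mathcal M(r):=\frac12\tilde r(0)-\frac12\int_0^1(1-u)(3+u)\tilde r(u)\,du,\\
\|r\|:=\int_{\mathbb R}|r(x)|\log^2\Big(2+\frac{|x|}L\Big)dx+\int_0^2|\tilde r'(u)|\,du .
\end{gather*}
By Plancherel's theorem, $\|r\|\ll\sup_x(1+x^2)|r(x)|$. The Poisson kernel $P_a(x)=a/(a^2+x^2)$ satisfies $\tilde P_a(u)=e^{-a|u|}$ and $\mathcal M(P_a)=-g(a)$, and $\|P_a\|\ll1$ for $0<a\le L$.

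Integration by parts shows that $W(x)=1+\int_0^2\big(2\kappa(u)-(1-u)_+(3+u)\big)\cos(ux)\,du$. Hence
\begin{equation}\label{Wid}
\frac1{2\pi}\int_{\mathbb R}r(x)W(x)\,dx=\mathcal M(r)+\int_0^2\kappa(u)\tilde r(u)\,du .
\end{equation}
For $r=P_a$ the right side is $f(a)-g(a)=\frac a{12}-\frac{a^3}{360}+\frac{a^5}{2240}+O(a^6)$. We have $P_a(x)=\frac a{x^2}-\frac{a^3}{x^4}+\frac{a^5}{x^4(x^2+a^2)}$ and $W(x)\ll x^6$. Letting $a\to0$, we deduce that
\begin{equation}\label{Wmom}
\frac1{2\pi}\int_{\mathbb R}\frac{W(x)}{x^j}\,dx=\frac1{12},\ \frac1{360},\ \frac1{2240}\qquad\text{for }j=2,4,6\text{ respectively}.
\end{equation}
The two propositions of this section are counterparts of \eqref{Wid} and \eqref{Wmom} for $\omega$.

\begin{prop}\label{pairs}
Let $0<a\le L/8$. Let $r$ be a test function with $\tilde r$ supported in $[-\beta,\beta]$ and $|r(x)|\le L^2/(1+x^2)$. Then
\begin{multline*}
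\int(r-P_a)\,d\omega=\mu\mathcal M(r-P_a)+\mu\int_0^2\kappa(u)\tilde r(u)\,du-I_w(a)\\
+O\Big(\frac{\|r-P_a\|}L+\frac1L\int_0^2\Big(u+\frac1L\Big)|\tilde r'(u)|\,du+\frac1{L^2}\Big).
\end{multline*}
\end{prop}

\begin{prop}\label{neg}
Let $\nu_0:=\frac{\pi}{2TL^6}\sum w(\gamma)|\zeta''(\frac12+i\gamma)|^2$, where the sum is over the distinct multiple zeros. Then
$$\int\frac{d\omega}{x^2}=\frac\mu{12}+O\Big(\frac1L\Big),\qquad\nu_0+\int\frac{d\omega}{x^4}=\frac\mu{360}+O\Big(\frac1L\Big).$$
\end{prop}

Both proofs use the following notation. Put $D(z)=-\frac{\zeta'}\zeta(\frac12+z)$ and let $0<\delta<1/L$. The partial fraction expansion of $\zeta'/\zeta$ and Stirling's formula give
$$\mathcal N(t):=\sum_\gamma\frac{2\delta}{\delta^2+(t-\gamma)^2}=\Omega(t)-2\Rp D(\delta+it),$$
where $\Omega(t)=\log(2+|t|)+O(1)$ and $\Omega'(t)\ll(1+|t|)^{-1}$. We also have $\int_t^{t+1}\mathcal N\ll\log(2+|t|)$. These bounds are uniform in $\delta$. As $\delta\to0$, the measure $\mathcal N(t)dt$ tends vaguely to $2\pi\sum_\gamma\delta_\gamma$. We write $t_1=t+y$ and $t_2=t-y$, and we abbreviate $\mathcal N_j=\mathcal N(t_j)$, $\Omega_j=\Omega(t_j)$ and $D_j=D(\delta+it_j)$.

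\proof[Proof of Proposition \ref{pairs}]
With $\psi=r-P_a$ and $y=x/L$,
\begin{equation}\label{start}
TL^3\int\psi\,d\omega=\lim_{\delta\to0}\frac1{2\pi}\iint V(t)\psi(x)\,\mathcal N_1\mathcal N_2\,dt\,dx .
\end{equation}
Moving the line of integration to $\Ip t=-1$, we find, uniformly in $y$ and $\delta$,
\begin{align}
\int V(t)D_1\,dt&=\sum_h\frac{\Lambda(h)}{h^{1/2+\delta+iy}}\widehat V(\log h)+O(T^{3/4}),\label{one}\\
\int V(t)D_1D_2\,dt&=\sum_{h,k}\frac{\Lambda(h)\Lambda(k)}{(hk)^{1/2+\delta}}\Big(\frac kh\Big)^{iy}\widehat V(\log hk)+O(T^{3/4}).\label{two}
\end{align}
The errors come from the pole of $\zeta$. When $|y|\le1$ we enclose both poles of \eqref{two} in one bounded contour, on which $V$ is negligible.

By \eqref{F} and Lemma \ref{gonek}, \eqref{one} is $O(TL^2)$. Thus $\int V\mathcal N_j\,dt\ll TL^2\log(2+|y|)$. Moreover $\mathcal N_j\ge0$, and $\Omega_j=L+O(\log(2+|y|))$ for $t\in[\frac T3,4T]$. So, at a cost $O(TL^2\|\psi\|)$, we may replace $\mathcal N_1\mathcal N_2$ in \eqref{start} by
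$$(L-2\Rp D_1)(L-2\Rp D_2)=L^2-2L\Rp(D_1+D_2)+2\Rp(D_1D_2)+2\Rp(D_1\overline{D_2}).$$
By \eqref{F}, \eqref{one}, \eqref{two} and Mertens' estimate, the first three terms contribute $O(TL^2\|\psi\|)$ plus $\mu TL^3$ times
$$\frac12\tilde\psi(0)-2\int_0^1(1-u)\tilde\psi(u)\,du+\iint_{\substack{u,v\ge0\\u+v\le1}}(1-u-v)\tilde\psi(u-v)\,du\,dv .$$
The double integral is $\frac12\int_0^1(1-u)^2\tilde\psi(u)du$, so this expression equals $\mathcal M(\psi)$.

The fourth term contributes the real part of
$$\int V(t)\,\frac1\pi\int\psi(x)\,D\Big(\delta+\frac{ix}L+it\Big)D\Big(\delta+\frac{ix}L-it\Big)dx\,dt .$$
We move the inner integral to $\Ip x=-L$. The pole of $P_a$ at $-ia$ contributes $-TL^3I_w(a)$ in the limit $\delta\to0$.

The pole of $\zeta$ is met at $x=\pm Lt-iL(\frac12-\delta)$. Within distance $L/8$ of these points, the Phragm\'en--Lindel\"of principle gives $\psi\ll T^\beta/(1+t^2)$. So the two residues add up to $O(LT^\beta\log(2+|t|)/(1+t^2))$, and their integral against $V$ is $O(T^{1/2})$.

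On the new line we expand both Dirichlet series. The terms coming from $P_a$ vanish, as one sees by closing the contour downwards. As $\delta\to0$, the terms coming from $r$ tend to
$$\sum_{h,k}\frac{\Lambda(h)\Lambda(k)}{\sqrt{hk}}\widehat V\Big(\log\frac hk\Big)\tilde r\Big(\frac{\log hk}L\Big)=-\int_0^\beta S(T^u)\tilde r'(u)\,du .$$
Proposition \ref{twisted} completes the proof.
\endproof

\proof[Proof of Proposition \ref{neg}]
Let $\theta_2(\lambda)=-\frac12(1-|\lambda|)_+$ and $\theta_4(\lambda)=\frac1{24}(1-|\lambda|)_+^2(1+2|\lambda|)$, so that $\int\theta_j=i^j/j!$. For $j=2,4$ define the entire function
$$\Psi_j(t_1,t_2):=\int_{-1}^1\theta_j(\lambda)V^{(j)}(t+\lambda y)\,d\lambda .$$
Integration by parts gives
\begin{equation}\label{peano}
\begin{split}
y^2\Psi_2&=V(t)-\tfrac12\big(V(t_1)+V(t_2)\big),\\
y^4\Psi_4&=V(t)-\tfrac12\big(V(t_1)+V(t_2)\big)+\tfrac y4\big(V'(t_1)-V'(t_2)\big).
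\end{split}
\end{equation}
Both $V$ and $V'$ vanish at every ordinate. Hence $\Psi_j(\gamma,\gamma')=V(t)/y^j$ when $\gamma\ne\gamma'$. On the diagonal, $\Psi_j(\gamma,\gamma)=i^jV^{(j)}(\gamma)/j!$. At a multiple zero this is $0$, unless $j=4$ and the zero is double, when it is $\frac14w(\gamma)|\zeta''(\frac12+i\gamma)|^2$. The two left sides in the proposition are therefore
\begin{equation}\label{diff}
\frac\pi{TL^{j+2}}\Big(\sum_{\gamma,\gamma'}\Psi_j(\gamma,\gamma')-\frac{i^j}{j!}\sum_\gamma V^{(j)}(\gamma)\Big),\qquad j=2,4 .
\end{equation}

By \eqref{peano}, $\Psi_j$ is integrable on $\mathbb R^2$. Fourier inversion of $V$ shows that, with $\xi=\xi_1+\xi_2$,
$$\widehat\Psi_j(\xi_1,\xi_2)=4\pi i^j|\xi|^{j-1}\,\widehat V(\xi)\,\theta_j\Big(\frac{\xi_1-\xi_2}\xi\Big).$$
This vanishes when $\xi_1\xi_2\le0$. In particular, $\Psi_j$ has integral zero in each variable separately.

The double sum in \eqref{diff} is the limit of $\frac1{4\pi^2}\iint\Psi_j\mathcal N_1\mathcal N_2\,dt_1dt_2$, and
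$$\mathcal N_1\mathcal N_2=\Omega_1\mathcal N_2+\Omega_2\mathcal N_1-\Omega_1\Omega_2+2\Rp(D_1D_2)+2\Rp(D_1\overline{D_2}).$$
Because of the vanishing integrals, one factor $\Omega$ in each of the first three terms may be replaced by $\pm(\Omega_1-\Omega_2)$. By \eqref{peano}, we have $\Psi_j\ll T^{1/2+\varepsilon}/(1+y^2)$, and only the region where one of $t_1,t,t_2$ lies in $[\frac T3,4T]$ matters. In that region $\Omega_1-\Omega_2\ll\min(1,|y|/T)\log(T+|y|)$. So these three terms contribute $O(T^{3/4})$.

In the last two terms we move $t_1$ to $\Ip t_1=-1$, and $t_2$ to $\Ip t_2=-1$ and $\Ip t_2=1$ respectively. In a residue term one variable is bounded. Then $\Psi_j$ is negligible unless the other variable has size $T$, in which case $\Psi_j\ll T^{\varepsilon-1}$. The residues thus contribute $O(T^{\varepsilon})$. After expanding the Dirichlet series the last term vanishes, since $\widehat\Psi_j(\log h,-\log k)=0$. By \eqref{F} and Mertens' estimate,
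\begin{align*}
\sum_{\gamma,\gamma'}\Psi_j(\gamma,\gamma')&=\frac1{2\pi^2}\Rp\sum_{h,k}\frac{\Lambda(h)\Lambda(k)}{\sqrt{hk}}\widehat\Psi_j(\log h,\log k)+O(T^{3/4})\\
&=\frac{\mu TL^{j+2}}{\pi\,j!}\int_0^1(1-u)u^jdu+O(TL^{j+1}).
\end{align*}
Next, $\int V^{(j)}\Omega=-\int V^{(j-1)}\Omega'\ll T^{3/4}$. Arguing as for \eqref{one}, we obtain
\begin{align*}
-\frac{i^j}{j!}\sum_\gamma V^{(j)}(\gamma)&=\frac1{\pi\,j!}\Rp\sum_h\frac{\Lambda(h)(\log h)^j}{\sqrt h}\widehat V(\log h)+O(T^{3/4})\\
&=\frac{\mu TL^{j+2}}{\pi\,j!}\int_0^1(1-u)u^jdu+O(TL^{j+1}).
\end{align*}
Hence \eqref{diff} equals $2\mu/(j+2)!+O(1/L)$, as claimed.
\endproof

\section{Lower and upper bound}\label{secB}

We first prove Theorem \ref{main} with the smooth weight.

\begin{prop}\label{smooth}
Uniformly for $0<a\le L/8$,
$$-\mu\min\Big\{\Delta_-(a),\frac{a^5}{2240}\Big\}+O(\mathcal E)\le I_w(a)-\mu f(a)\le\mu\Delta_+(a)+O(\mathcal E).$$
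\end{prop}

The polynomial $Q$ enters through the next inequality.

\begin{lemma}\label{WQ}
For real $x$ we have $0\le W(x)\le x^4/|Q(ix)|^2$.
\end{lemma}

\proof
As a Gram determinant of unit vectors, $W$ lies in $[0,1]$. The function
$$G(x)=\frac{W(x)|Q(ix)|^2}{x^4}=W(x)\Big(1-\frac{25}{x^2}+\frac{625}{x^4}\Big)$$
is even and entire of exponential type $2$. It is nonnegative on $\mathbb R$, and at most $1$ for $|x|\ge5$.

Suppose that its supremum $M$ exceeds $1$. Then it is attained at some $x_0\in[0,5]$. Bernstein's inequality for $G-\frac M2$ gives $|G''|\le2M$. Hence $G(x)>\frac{15}{16}$ for $|x-x_0|\le\frac14$. But the values of $G$ at $\frac14,\frac34,\dots,\frac{19}4$ are, to two decimals,
$$0.02,\ 0.15,\ 0.37,\ 0.61,\ 0.79,\ 0.90,\ 0.93,\ 0.91,\ 0.87,\ 0.84 .$$
All of them are less than $\frac{15}{16}$, which is a contradiction.
\endproof

\proof[Proof of Proposition \ref{smooth}]
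The construction is modelled on the extremal functions of de Branges spaces \cite{HV}. Put $E(x)=Q(-ix)e^{-i\beta x/2}$ and
$$C_+(x)=\frac{E(x)-E(-x)}{2i},\qquad C_-(x)=\frac{E(x)+E(-x)}2 .$$
Both functions are real on $\mathbb R$. Write $e_1=E(ia)=Q(a)e^{\beta a/2}$ and $e_2=E(-ia)=Q(-a)e^{-\beta a/2}$. Then $e_1>e_2>0$ and $C_\pm(ia)^2=\mp\frac14(e_1\mp e_2)^2$. For a fixed choice of sign, define
$$q(x):=-\frac{a^5\,C_\pm(x)^2}{C_\pm(ia)^2\,(x^2+a^2)} .$$
Thus $\pm q\ge0$ on $\mathbb R$. The poles of $q+x^4P_a$ at $\pm ia$ cancel, so we can write
$$q(x)=q_0+q_2x^2+x^4\big(r(x)-P_a(x)\big),$$
where $r$ is a test function that is entire of exponential type $\beta$. By the Paley--Wiener theorem, $\tilde r$ is supported in $[-\beta,\beta]$.

We next check the uniformity in $a$. If $a\le1$, then $|C_\pm(ia)|\gg a$. So $q+x^4P_a\ll|x|^2e^{\beta|\Ip x|}$ for complex $x$ with $|x|\ge2$. The maximum principle then gives $q_0,q_2\ll1$ and $r(x)\ll(1+x^2)^{-1}$ on $\mathbb R$. If $a\ge1$, then $|C_\pm(ia)|\gg e^{a/2}$, so $q(x)\ll(1+|x|^2)/a$ for $|\Ip x|\le\frac12$. This gives $q_0,q_2\ll1/a$ and $r-P_a\ll a^{-1}(1+x^2)^{-1}$. In both cases Proposition \ref{pairs} applies, with error $O(\mathcal E)$.

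Let $\nu$ be the positive measure $x^{-4}\omega+\nu_0\delta_0$. Comparing Propositions \ref{pairs} and \ref{neg} with \eqref{Wid} and \eqref{Wmom}, we obtain
\begin{equation}\label{key}
I_w(a)-\mu f(a)=\frac\mu{2\pi}\int_{\mathbb R}q(x)\frac{W(x)}{x^4}\,dx-\int q\,d\nu+O(\mathcal E).
\end{equation}
The second integral has the sign of $q$, so it remains to bound the first.

The zeros of $Q$ have negative real part. Hence $\Theta(x)=E(-x)/E(x)$ is bounded and analytic in the upper half-plane. On $\mathbb R$ we have $C_\pm^2/|E|^2=\frac12(1\mp\Rp\Theta)$. By Lemma \ref{WQ} and Poisson's formula,
\begin{align*}
\frac1{2\pi}\int|q|\frac W{x^4}\,dx&\le\frac{a^4}{(e_1\mp e_2)^2}\cdot\frac1\pi\int P_a\,(1\mp\Rp\Theta)\,dx\\
&=\frac{a^4}{(e_1\mp e_2)^2}\Big(1\mp\frac{e_2}{e_1}\Big)=\Delta_\pm(a).
\end{align*}

Finally, $\Delta_-(a)\le a^4/1250$, so the bound $a^5/2240$ is needed only for $a\le2$. In that range \eqref{key} also holds for
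$$q(x)=-\frac{a^5}{x^2+a^2}=-a^3+ax^2-x^4P_a(x),$$
which corresponds to $r=0$. Together with \eqref{Wmom}, this gives
\begin{equation}\label{atom}
I_w(a)-\mu f(a)\ge-\frac{\mu a^5}{2240}+\nu_0a^3+O\Big(\frac1L\Big).
\end{equation}
Since $\nu_0\ge0$, the proof is complete.
\endproof

\begin{lemma}\label{fifty}
If $\beta$ is close enough to $\frac{11}{10}$, then $\inf_{a>0}f(a)/\Delta_\pm(a)>50$.
\end{lemma}

\proof
The function $\kappa$ changes sign only at $\frac32$, from positive to negative. So $f(a)\ge\frac13e^{-3a/2}$, and for all real $\lambda$
$$\int_0^2\kappa(u)(u-\lambda)^2e^{-au}du\ge e^{-3a/2}\Big(\frac3{20}-\frac{5\lambda}{12}+\frac{\lambda^2}3\Big)>0 .$$
The left side is $f''+2\lambda f'+\lambda^2f$. Hence $ff''>f'^2$, that is, $f$ is log-convex.

Using $\Delta_-\le\Delta_+$ and $a-5\le e^{\beta a}/100$, we get
$$\frac{f(a)}{\Delta_\pm(a)}\ge\mathcal R(a):=f(a)\Big(1+\frac5a+\frac{25}{a^2}\Big)\Big(e^{\beta a}\Big(1+\frac{4.99}a\Big)+\frac{25}a\int_0^\beta e^{au}du\Big).$$
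Sums and products of log-convex functions are log-convex, so $\mathcal R$ is convex. For $\beta=\frac{11}{10}$ its values at $3$, $\frac72$ and $4$ are $55.31$, $53.39$ and $56.18$, to two decimals. These values depend continuously on $\beta$. For $\beta$ near $\frac{11}{10}$, convexity therefore gives $\mathcal R(a)\ge2\mathcal R(\frac72)-\mathcal R(4)>50.5$ for all $a>0$.
\endproof

\proof[Proof of Theorem \ref{main}]
Let $w_\pm$ be the weights attached to $J_\pm=[T\mp\frac TL,\,2T\pm\frac TL]$, for which $\mu=1\pm\frac2L$. For real $t$,
\begin{equation}\label{sandwich}
\big(1+O(L^{-2})\big)w_-(t)+O_A\big((T+|t|)^{-A}\big)\le\mathbf 1_{[T,2T]}(t)\le\big(1+O(L^{-2})\big)w_+(t).
\end{equation}
The integrand of $I(a;T)$ is $\ll(2+|t|)^{O(1)}$ uniformly in $a$. Indeed,
$$\Big|\frac{\zeta'}\zeta\Big(\frac12+\frac aL+it\Big)\Big|\le\sum_{|t-\gamma|\le1}\frac1{|t-\gamma|}+O(\log(2+|t|)),$$
while $\zeta(\frac12+it)\ll|t-\gamma|(2+|t|)$. So the additive error in \eqref{sandwich} is negligible. We have $f(a)\asymp(1+a)^{-2}$ and $\Delta_\pm(a)\ll f(a)$. The first claim thus follows from Proposition \ref{smooth}. The second follows from Lemma \ref{fifty}, since $\mathcal E=o(f(a))$ when $a=o(L)$.
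\endproof

\section{Weighted pair correlation}\label{secPC}

\proof[Proof of Theorem \ref{equiv}]
Let $\omega_\pm$ be the measures attached to $w_\pm$. Proposition \ref{pairs} with $r=0$ gives
$$I_{w_\pm}(a)=g(a)+\int P_a\,d\omega_\pm+O(1/L).$$
The difference $w_+-w_-$ is the sum of the weights of two intervals of length $2T/L$. So $I_{w_+}(a)-I_{w_-}(a)\ll1/L$ by Proposition \ref{smooth}. We now apply \eqref{sandwich} both to $I(a;T)$ and to $\int P_a\,d\omega_T$. In the second case the additive error is again negligible, because $P_a(x)\le a/x^2$ and $\zeta(\frac12+it)\ll\min(1,|t-\gamma|)(2+|t|)$. This proves \eqref{formula}.

By \eqref{formula} and \eqref{Wid}, for fixed $a$ the asymptotic formula \eqref{conj} is equivalent to
\begin{equation}\label{poisson}
\int P_a\,d\omega_T\to\frac1{2\pi}\int P_a(x)W(x)\,dx .
\end{equation}
By \eqref{formula} and Theorem \ref{main}, $\int P_a\,d\omega_T\ll1$ uniformly for $a\le L/8$. Hence the measures $\omega_T/(1+x^2)$ have bounded total mass, and their mass on $|x|>a$ is at most $\frac2a\int P_a\,d\omega_T\ll\frac1a$. They are therefore tight as $T\to\infty$. Since $(1+x^2)P_a(x)$ is bounded and continuous, (iii) implies \eqref{poisson} for every $a>0$, which is (i). Clearly (i) implies (ii).

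Assume (ii), and let $\omega_\infty/(1+x^2)$ be a weak limit point of these measures. By \eqref{poisson} and analytic continuation,
$$\int\frac{d\omega_\infty(x)}{x^2+z}=\frac1{2\pi}\int\frac{W(x)}{x^2+z}\,dx\qquad\big(z\in\mathbb C\setminus(-\infty,0]\big).$$
Both measures are even, so Stieltjes inversion gives $d\omega_\infty=W(x)\,dx/2\pi$. The limit point is thus unique and has no atoms, and (iii) follows.
\endproof

We close with the remark on simple zeros made in the introduction. The proof above shows that $I_{w_+}(a)=I(a;T)/(TL^3)+O(1/L)$. Suppose that Theorem \ref{main} held with $\Delta_+(a)$ replaced by a function that is $o(a^3)$ as $a\to0$. Letting $T\to\infty$ and then $a\to0$ in \eqref{atom}, we would get $\nu_0\to0$. The multiple zeros would then contribute $o(T(\log T)^6)$ to $\sum_{T\le\gamma\le2T}|\zeta''(\frac12+i\gamma)|^2$, a sum which has order $T(\log T)^6$ by \cite{Gon}.

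\end{document}
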